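\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\head}[1]{\par\medskip\noindent\textsc{#1}\ }
\newcommand{\resume}{\par\medskip}
\newcommand{\iv}[2]{\llbracket #1,#2\rrbracket}
\newcommand{\U}{\mathcal{U}}
\newcommand{\UM}{\mathcal{U}_{\mathrm{M}}}
\newcommand{\done}{~$\blacksquare$}

\title{\textsc{How much patience ensures no envy?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how patient $n$ agents must be for a sequence of indivisible time slots to admit an envy-free allocation. A linear level of patience is necessary, while the sufficient level of \citet{BM} is doubly exponential. We show that (i)~order $n^2\log n$ suffices with no further hypothesis, (ii)~order $n^2$ suffices if agents weakly prefer earlier slots, and (iii)~order $n$, which is optimal, suffices under geometric discounting. We also answer their open question: with three or more agents, no level of patience guarantees an allocation that is both envy-free and efficient.
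\end{abstract}

\section{Introduction}

\subsection{Overview}

Suppose that several people share a resource by taking turns forever. How patient must they be before some timetable leaves nobody preferring the turns of another? \citet{BM} prove that a finite amount of patience is enough, but their guarantee is far beyond any plausible degree of patience once the group is larger than a handful. In this article, we show that a small polynomial in the size of the group is enough.

We work in the model of \citet{MK}. The slots $T=\{1,2,\dots\}$ are divided among $n$ agents, each of whom evaluates sets of slots with a probability measure. An agent is \emph{$k$-Kakeya} if no slot is worth more to him than a fraction $1/k$ of everything after it, and $\U_k$ is the class of such utility functions. The class $\UM$ consists of the \emph{monotonic} utility functions, for which slots never gain value as they get later. No $k<n-1$ can guarantee an envy-free allocation, since all agents may then value the first slot above $1/n$. In the other direction, Corollary~4 of \citet{BM} guarantees one for monotonic agents when
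\[
k=2\cdot 3^{\,2\cdot 32^n n^7 (n!)^2-1}-1 .
\]

We prove that an envy-free allocation exists
\begin{itemize}
\item whenever all utility functions are in $\U_{48n^2\ln(4n)}$ (Theorem~1),
\item whenever all utility functions are in $\U_{10n^2}\cap\UM$ (Theorem~2), and
\item whenever all utility functions are in $\U_{104n}$ and are geometric, with possibly different discount factors (Theorem~3).
\end{itemize}
The last bound is optimal up to its constant. By contrast, for each $n\geq3$ there are arbitrarily patient monotonic agents for whom every envy-free allocation is inefficient (Theorem~4).

The first two results come from a procedure that we call \textsc{Deferred Compensation}. It assigns finitely many slots at a time, and it cancels the resulting envy by issuing claims on later slots. Paying those claims creates new rounding errors, which are deferred in the same way. No exact cut is ever made, and so there is no compounding loss of divisibility. The third result comes from a separate and explicit procedure, \textsc{Squared Feedback}, which shapes the rounding errors in each schedule so that they are invisible to its owner and unattractive to everybody else.

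Altogether, the patience required for no envy is linear under geometric discounting, and lies between linear and nearly quadratic in general.

\subsection{Related literature}

We discuss three topics: (i)~taking turns, (ii)~compensation with money, and (iii)~rounding.

\head{Taking turns.} \citet{MK} construct envy-free allocations for two $1$-Kakeya agents and proportional allocations for three $2$-Kakeya agents. \citet{BM} obtain proportionality for all $n$ at level $2n-3$. For no envy, they show that a suitable cake-cutting protocol with $c$ cuts yields the level $2\cdot3^{c-1}-1$ for monotonic agents. This gives $161$ for three agents, and gives the bound displayed above when applied to the protocol of \citet{Psomas}. They also report an AI-generated argument that removes monotonicity and still imports such protocols. \citet{Aziz} has recently given a deterministic protocol with $O(n^6\log n)$ queries. Even if it meets their formal requirements, the resulting level is $\exp(O(n^6\log n))$, and as they observe, no protocol can bring their method below exponential. We know of no earlier subexponential bound, even for geometric discounting. An incompatibility like our Theorem~4 appears in \citet{ILNN} for a different model, in which finitely many items are allocated finitely many times.

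\head{Compensation with money.} Our Lemma~1 is an application of the longest-path description of envy-eliminating payments \citep{Aragones,HS}; \citet{DS} use a related bound on the sensitivity of those payments. \citet{Brustle} show that for finitely many goods, each worth at most one unit of money, one unit per agent eliminates envy. \citet{MS} compute compensation numerically and pay it in cake. Our difficulty is that the means of payment is itself indivisible and must be allocated completely.

\head{Rounding.} Lemma~2 combines the program of \citet{EG} with the rounding of fractional assignments along a forest \citep{LST,BD}. Theorem~3 uses the chairman assignment theorem of \citet{Tijdeman}. Its idea of feeding rounding errors into the future through a filter comes from sigma-delta quantization, which \citet{Gunturk} applies to power series with coefficients $\pm1$ and to fair duels. Our variation gives each agent his own filter and controls the sign of the error that remains.

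\section{Model}

Section~2.1 contains what is needed to read the theorems, and Section~2.2 contains the tools behind them. We write $\iv ab$ for $\{a,a+1,\dots,b\}$.

\subsection{Concepts for stating our results}

\head{Definition 1:} An \emph{economy} consists of agents $N=\iv1n$ with $n\geq2$, slots $T=\{1,2,\dots\}$, and a countably additive probability measure $u_i$ on the subsets of $T$ for each $i\in N$. An \emph{allocation} is a partition $\pi=(\pi_i)_{i\in N}$ of $T$. Throughout, parts of partitions may be empty. We write $u_i(t)$ for $u_i(\{t\})$, and $\tau_i(t)\equiv\sum_{t'\geq t}u_i(t')$.

\head{Definition 2:} An allocation $\pi$ is \emph{envy-free} if $u_j(\pi_j)\geq u_j(\pi_i)$ for all $i,j\in N$. It is \emph{efficient} if no allocation makes every agent weakly better off and some agent strictly better off.

\head{Definition 3:} We write $u_i\in\U_k$ if $\tau_i(t+1)\geq k\,u_i(t)$ for all $t$, and $u_i\in\UM$ if $u_i(t)\geq u_i(t+1)$ for all $t$. We say that $u_i$ is \emph{geometric} with \emph{discount factor} $\delta_i\in(0,1)$ if $u_i(t)=(1-\delta_i)\delta_i^{t-1}$ for all $t$.

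\resume If $u_i\in\U_k$ with $k>0$, then for each $t$,
\begin{equation}\label{eq:kakeya}
u_i(t)\leq\frac{\tau_i(t)}{k+1}\qquad\text{and}\qquad \tau_i(t+1)\geq\frac{k}{k+1}\,\tau_i(t)>0 .
\end{equation}
A geometric utility function is in $\U_k$ exactly when $\delta_i\geq k/(k+1)$.

\subsection{Additional concepts for proving our results}

We fill $n$ \emph{baskets}, indexed by $N$, and decide only at the end who receives which.

\head{Definition 4:} A real matrix $V=(V_{jb})_{j,b\in N}$ is \emph{assignable} if there is a permutation $\sigma$ of $N$ such that $V_{j\sigma(j)}=\max_bV_{jb}$ for each $j$.

\resume When $V_{jb}$ is the value of basket $b$ to agent $j$, this says that the baskets can be handed out without envy. Our first lemma says that a loss suffered by one agent can be repaired by adding at most one unit of a divisible good to each basket, provided that one unit covers his loss. It does not matter how the others value the good.

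\head{Lemma 1:} Let $V$ be assignable, let $i\in N$, and let $\gamma\in[0,\infty)^N$. Obtain $V'$ from $V$ by lowering one entry of row $i$ by at most $\gamma_i$. Then there is $p\in[0,1]^N$ such that $(V'_{jb}+\gamma_jp_b)_{j,b\in N}$ is assignable.

\resume The proof is in Appendix~1. We have no divisible good, so we imitate one with a finite set of slots.

\head{Definition 5:} A finite set $L\subseteq T$ is a \emph{currency} with \emph{rates} $c\in[0,\infty)^N$ and \emph{errors} $e\in[0,\infty)^N$ if for each $y\in[0,1]^N$, there is a partition $(S_i)_{i\in N}$ of $L$ such that
\[
u_j(S_i)-u_j(S_j)\leq(y_i-y_j)\,c_j+e_j\qquad\text{for all }i,j\in N .
\]

Let $m_j(L)\equiv\max_{t\in L}u_j(t)$, with $m_j(\emptyset)\equiv0$. Every finite $L$ is a currency with rates $0$ and errors $m_j(L)$. To see this, let the agents pick their favorite remaining slots of $L$ in round-robin order. Agent $j$ weakly prefers each of his picks to the next pick of $i$, so $u_j(S_i)-u_j(S_j)\leq m_j(L)$. Positive rates come from a market.

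\head{Definition 6:} Fix \emph{floors} $\phi\in(0,\infty)^N$ and a finite $L\subseteq T$. Consider all $x:N\times L\to[0,1]$ with $\sum_jx_j(t)=1$ for each $t\in L$, and write $u_j(x_j)\equiv\sum_{t\in L}x_j(t)u_j(t)$. Define
\[
\Phi(L)\equiv\max_x\sum_{j\in N}\ln\bigl(\phi_j+u_j(x_j)\bigr),
\]
and let $\alpha_j(L)$ be the value of $\phi_j+u_j(x_j)$ at a maximizer. By strict concavity, this value is the same at all maximizers.

\head{Lemma 2:} For all floors $\phi$, each finite $L\subseteq T$, and each $j\in N$,
\begin{itemize}
\item[(i)] $\alpha_j(L)\geq u_j(L)/n$,
\item[(ii)] $\Phi(L\setminus\{t\})\leq\Phi(L)-u_j(t)/\alpha_j(L)$ for each $t\in L$, and
\item[(iii)] $L$ is a currency with rates $(\alpha_i(L))_{i\in N}$ and errors $(2m_i(L)+\phi_i)_{i\in N}$.
\end{itemize}

The proof is in Appendix~1.

\section{Results}

We treat general and monotonic preferences in Section~3.1, geometric discounting in Section~3.2, and efficiency in Section~3.3.

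\subsection{No envy in general}

\textsc{Deferred Compensation} works through a list of currencies. At each stage, a basket holds some slots and some fractional claims on the currencies that remain, and the matrix of total values is assignable. We pay out the claims on the next currency, which causes an error for each agent. We then apply Lemma~1 once per agent, using a combination of later currencies as the divisible good. If each agent may draw on a share $1/n$ of every later currency, then no claim ever exceeds one. The following condition says that these shares are enough.

\head{Definition 7:} A \emph{ledger} for the horizon $H\in\mathbb N$ is a partition $L_1,\dots,L_m$ of $\iv1H$ into currencies, with rates $c(s)$ and errors $e(s)$ for $L_s$, such that for each $j\in N$ and each $s\in\iv1m$,
\begin{equation}\label{eq:ledger}
n\sum_{s'\geq s}e_j(s')\ \leq\ \Gamma_j(s)\equiv\tau_j(H+1)+\sum_{s'>s}c_j(s').
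\end{equation}

\head{Proposition 1:} If an economy has ledgers for infinitely many horizons, then it has an envy-free allocation.

\resume The proof is in Appendix~2. It remains to find ledgers. Without monotonicity, intervals of slots make poor currencies: an agent may value just one slot in each of many successive intervals, in which case his errors are as large as his rates. We therefore build the currencies backward in time, and from each candidate we delete slots until none is valuable to any agent relative to his rate. By Lemma~2(ii), few deletions are needed.

\head{Theorem 1:} If $u_i\in\U_{48n^2\ln(4n)}$ for each $i\in N$, then there is an envy-free allocation.

\resume With monotonicity, intervals of equal length work directly.

\head{Theorem 2:} If $u_i\in\U_{10n^2}\cap\UM$ for each $i\in N$, then there is an envy-free allocation.

\resume Both proofs are in Appendix~2. For three monotonic agents, Theorem~2 lowers the known requirement from $161$ to $90$.

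\subsection{No envy under geometric discounting}

For a geometric agent $j$, any fixed random delay multiplies the value of every slot by a single number $w_j$. Suppose that a rounding error in the schedule of $i$ is followed by two corrections: $-2/w_i$ times the error after one delay, and $1/w_i^2$ times the error after two delays. For agent $j$, the error is then multiplied by $(1-w_j/w_i)^2$, which is nonnegative and vanishes when $j=i$. \textsc{Squared Feedback} measures all errors against a common benchmark that makes their values nonpositive. As a result, each agent values his own schedule at exactly the benchmark and every other schedule at no more.

\head{Theorem 3:} If each $u_i$ is geometric with $\delta_i\geq e^{-1/(104n)}$, then there is an envy-free allocation. In particular, this holds if each $u_i$ is geometric and in $\U_{104n}$.

\resume The proof is in Appendix~3, and it constructs the allocation explicitly, $48n$ slots at a time. If all agents share a discount factor below $1-1/n$, then the first slot alone rules out no envy. Thus the least $k$ that guarantees an envy-free allocation for geometric agents in $\U_k$ lies between $n-1$ and $104n$. Equivalently up to constants, if agents discount continuous time at rates of at most $\rho$, then slots of length $1/(104n\rho)$ are short enough.

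\subsection{Efficiency}

\citet{BM} close by asking whether sufficiently patient agents always have an allocation that is both envy-free and efficient. For two agents, no envy is the same as proportionality, so their Corollary~1 gives a positive answer. For every larger group the answer is negative.

\head{Theorem 4:} For each $n\geq3$ and each $k\in[0,\infty)$, there is an economy with $u_i\in\U_k\cap\UM$ for each $i\in N$ in which no allocation is both envy-free and efficient.

\resume The proof is in Appendix~4. In the example, two identical agents need exactly equal schedules. Efficiency forces such long stretches of time onto a more patient agent that exact equality becomes impossible.

\section{Discussion}

We have reduced the patience known to ensure no envy from doubly exponential to nearly quadratic, without monotonicity, and we have determined its order under geometric discounting.

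The statement one would most like is that a linear level suffices for all preferences, ideally the level $n-1$. We have neither proved nor refuted this. Our general argument pays one factor of $n$ because a repair may add to every basket, and a second because the agents are repaired separately. \textsc{Squared Feedback} avoids the second factor, but it relies on delay acting as multiplication by a constant. Our results also leave the level $2n-3$ for proportionality unchanged, along with the conjecture of \citet{MK} that $n-1$ suffices there.

We end with the question that remains: is there a constant $C$ such that $n$ agents with utility functions in $\U_{Cn}$ always have an envy-free allocation?

\appendix
\setcounter{secnumdepth}{0}
\section{Appendix 1}

This appendix contains the proofs of the two lemmas.

\head{Proof of Lemma 1:} Suppose first that every $\gamma_j$ is positive. Let $\sigma$ witness that $V$ is assignable, and define $W_{jb}\equiv(V'_{jb}-V'_{j\sigma(j)})/\gamma_j$. The entries of $W$ are at most $1$ in row $i$ and at most $0$ in every other row. Relabel the columns so that the identity maximizes $\sum_jW_{j\rho(j)}$ over all permutations $\rho$. Comparison with $\sigma$ gives $\sum_jW_{jj}\geq0$.

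In the complete directed graph on $N$, give the arc $(j,b)$ the weight $W_{jb}-W_{jj}$. By maximality, no cycle has positive weight. Let $p_j$ be the largest weight of a walk that starts at $j$, allowing the walk with no arcs; this is attained by a simple path. Then $p_j\geq0$ and $p_j\geq W_{jb}-W_{jj}+p_b$ for each $b$. Multiplying by $\gamma_j$ gives $V'_{jj}+\gamma_jp_j\geq V'_{jb}+\gamma_jp_b$, so the new matrix is assignable.

To bound $p$, take any simple path. Let $\psi(j)$ be the successor of $j$ on the path if there is one, and let $\psi(j)=j$ otherwise. The weight of the path is $\sum_jW_{j\psi(j)}-\sum_jW_{jj}\leq1$. Hence $p\in[0,1]^N$.

For general $\gamma$, apply the above to $(\gamma_j+\varepsilon)_{j\in N}$ and let $\varepsilon\to0$ along a sequence on which $p$ converges. The set of assignable matrices is closed, so the limit is as required.\done

\head{Proof of Lemma 2:} Let $x$ be a maximizer, abbreviate $\alpha_j(L)$ and $m_j(L)$ to $\alpha_j$ and $m_j$, and define prices $p(t)\equiv\max_ju_j(t)/\alpha_j$, extended additively to sets. The first-order conditions say that $x_j(t)>0$ implies $u_j(t)=\alpha_jp(t)$. Therefore
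\[
p(L)=\sum_j\frac{u_j(x_j)}{\alpha_j}\leq n .
\]
Since $u_j(L)\leq\alpha_jp(L)$, we have (i).

For (ii), let $x'$ be a maximizer for $L\setminus\{t\}$. By concavity of the logarithm,
\[
\Phi(L\setminus\{t\})-\Phi(L)\leq\sum_i\frac{u_i(x'_i)-u_i(x_i)}{\alpha_i}\leq p(L\setminus\{t\})-p(L)=-p(t)\leq-\frac{u_j(t)}{\alpha_j}.
\]

For (iii), join agent $j$ to slot $t$ when the spending $p(t)x_j(t)$ is positive. If this bipartite graph has a cycle, then alternately raise and lower the spending along it by a common amount until an edge disappears. This preserves the total spending of each agent and on each slot, and hence all utilities. We may therefore assume that the graph is a forest. Root each tree that has an edge at an agent, and let $P_j$ be the set of children of $j$. These sets are disjoint, $u_j(t)=\alpha_jp(t)$ for $t\in P_j$, and at most one neighbor of $j$ is outside $P_j$. Thus $u_j(P_j)\geq\alpha_j-\phi_j-m_j$.

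Given $y\in[0,1]^N$, let $S'_j$ be an inclusion-maximal subset of $P_j$ with $u_j(S'_j)\leq y_j\alpha_j$. Whether or not $S'_j=P_j$, we have $u_j(S'_j)\geq y_j\alpha_j-\phi_j-m_j$. Moreover, for each $i$,
\[
u_j(S'_i)\leq\alpha_j\,p(S'_i)=\alpha_j\,u_i(S'_i)/\alpha_i\leq y_i\alpha_j .
\]
Distribute the rest of $L$ by round-robin picking, which adds at most $m_j$ to the envy of $j$ for any $i$. The resulting partition satisfies $u_j(S_i)-u_j(S_j)\leq(y_i-y_j)\alpha_j+2m_j+\phi_j$.\done

\section{Appendix 2}

This appendix contains the proofs of Proposition~1, Theorem~1, and Theorem~2.

\head{Proof of Proposition 1:} Fix a ledger for $H$, and set $c_j(m+1)\equiv\tau_j(H+1)$. The index $m+1$ stands for a final currency whose claims are never paid.

\head{Step 1:} Reserve the means of compensation.

\resume For each $j$, there are weights $\omega_j(s,s')\geq0$ for $1\leq s<s'\leq m+1$ such that
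\begin{equation}\label{eq:weights}
\sum_{s'>s}\omega_j(s,s')\,c_j(s')=e_j(s)\ \text{ for each }s,\qquad
\sum_{s<s'}\omega_j(s,s')\leq\frac1n\ \text{ for each }s'.
\end{equation}
Indeed, regard $c_j(s')/n$ as a supply at $s'$, and meet the demands $e_j(m),\dots,e_j(1)$ in this order, each from supplies with larger indices. When $s$ is reached, the amount already used is $\sum_{s'>s}e_j(s')$. By \eqref{eq:ledger}, at least $e_j(s)$ remains at indices above $s$.

\head{Step 2:} Run \textsc{Deferred Compensation}.

\resume At the start of stage $s\in\iv1{m+1}$, we have baskets $(B_b)_{b\in N}$ that partition $L_1\cup\dots\cup L_{s-1}$, and claims $y_b(s')$ for $s'\in\iv s{m+1}$. We maintain two properties:
\begin{itemize}
\item[(a)] $0\leq y_b(s')\leq\sum_{i\in N}\sum_{r<s}\omega_i(r,s')$, which is at most $1$ by \eqref{eq:weights}; and
\item[(b)] the matrix $V_{jb}\equiv u_j(B_b)+\sum_{s'\geq s}y_b(s')c_j(s')$ is assignable.
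\end{itemize}
Empty baskets and zero claims satisfy both at stage $1$.

At stage $s\leq m$, relabel the baskets, together with their claims, so that the identity witnesses (b). Apply Definition~5 to $L_s$ and $y(s)$, add $S_b$ to $B_b$ for each $b$, and delete the claims on $L_s$. The new value matrix is $\tilde V_{jb}=V_{jb}+u_j(S_b)-y_b(s)c_j(s)$, so $\tilde V_{jb}\leq\tilde V_{jj}+e_j(s)$. Hence $\tilde V$ becomes assignable if we add a fictitious bonus $e_j(s)$ to each entry $(j,j)$.

We remove these bonuses one at a time. To remove that of agent $i$, apply Lemma~1 to the current matrix with
\[
\gamma_j\equiv\sum_{s'>s}\omega_i(s,s')\,c_j(s')\qquad(j\in N),
\]
noting that $\gamma_i=e_i(s)$. With the resulting $p$, raise $y_b(s')$ by $p_b\,\omega_i(s,s')$ for each $b$ and each $s'>s$. This adds exactly $\gamma_jp_b$ to entry $(j,b)$, so the matrix is again assignable. Once all $n$ bonuses are gone, (a) and (b) hold at stage $s+1$.

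\head{Step 3:} Conclude.

\resume At stage $m+1$, only the claims $y_b(m+1)\in[0,1]$ remain. By (b), the baskets can be assigned so that the envy of each $j$ is at most $\tau_j(H+1)$. Giving all slots after $H$ to agent $1$ yields an allocation $\pi^H$ with $u_j(\pi^H_i)-u_j(\pi^H_j)\leq2\tau_j(H+1)$ for all $i,j$. By a diagonal argument, there is a sequence of horizons tending to infinity along which the owner of each slot is eventually constant. Utilities converge along this sequence by dominated convergence, and $\tau_j(H+1)\to0$. The limit allocation is therefore envy-free.\done

\head{Proof of Theorem 1:} Let $k\equiv48n^2\ln(4n)$ and $M\equiv4n^2\ln(1+32n^3)$. Since $k=16n^2\ln(64n^3)$, we have
\begin{equation}\label{eq:k}
k\geq4M+1\qquad\text{and}\qquad k\geq32n^2 .
\end{equation}
Fix any horizon $H$. By Proposition~1, it is enough to construct a ledger for $H$.

\head{Step 1:} Construct the currencies.

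\resume For $i\in N$ and $r\geq1$, define the \emph{window}
\[
W_{i,r}\equiv\{t\in\iv1H: 2^{-r}<\tau_i(t)\leq2^{1-r}\}.
\]
The windows of each agent partition $\iv1H$ into intervals. List the nonempty windows of all agents, with multiplicity, as $W_2,\dots,W_m$, so that their first slots satisfy $t_2\leq\dots\leq t_m$. Each slot of $\iv1H$ lies in exactly $n$ listed windows. Set $t_1\equiv1$ and $\xi\equiv\min_j\tau_j(H+1)/(8nm)$, which is positive by \eqref{eq:kakeya}.

For $s=m,m-1,\dots,2$ in this order, use the floors
\[
\phi_j(s)\equiv\frac{u_j(W_s)}{32n^3}+\xi
\]
and proceed as follows. Start with $L=W_s\setminus(L_{s+1}\cup\dots\cup L_m)$. While there are $t\in L$ and $j\in N$ with $u_j(t)>\alpha_j(L)/(4n)$, delete one such $t$ from $L$. Call the final set $L_s$, and set $c_j(s)\equiv\alpha_j(L_s)$ and $e_j(s)\equiv2m_j(L_s)+\phi_j(s)$. By Lemma~2(iii), $L_s$ is a currency with these rates and errors, and by the stopping rule,
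\begin{equation}\label{eq:flat}
m_j(L_s)\leq\frac{c_j(s)}{4n}\qquad\text{for all }j\in N\text{ and }s\geq2 .
\end{equation}
Each deletion lowers $\Phi$ by more than $1/(4n)$, by Lemma~2(ii). On the other hand, for every $L\subseteq W_s$,
\[
0\leq\Phi(L)-\Phi(\emptyset)\leq\sum_j\ln\Bigl(1+\frac{u_j(W_s)}{\phi_j(s)}\Bigr)\leq n\ln(1+32n^3).
\]
Hence there are at most $M$ deletions. In other words,
\begin{equation}\label{eq:few}
\text{at most $M$ slots of $W_s$ lie outside }L_s\cup\dots\cup L_m .
\end{equation}
Finally, let $L_1$ consist of all remaining slots of $\iv1H$. It is a currency with rates $0$ and errors $m_j(L_1)$; set $\phi_j(1)\equiv0$. For every $s$, we now have $L_s\subseteq\iv{t_s}H$ and $e_j(s)\leq2m_j(L_s)+\phi_j(s)$.

\head{Step 2:} Bound the rates from below.

\resume Fix $j$ and $s$, and write $\Gamma\equiv\Gamma_j(s)$. Let $r$ be such that $t_s\in W_{j,r}$, and set $\theta\equiv2^{1-r}\geq\tau_j(t_s)$. We claim that
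\begin{equation}\label{eq:theta}
\theta\leq4n\Gamma .
\end{equation}
Let $Z\equiv\{t\in T:\tau_j(t)\leq\theta/2\}$. This is a tail of $T$ that begins after $t_s$. The slot just before it has $\tau_j>\theta/2$, so \eqref{eq:kakeya} gives $u_j(Z)\geq\frac k{k+1}\cdot\frac\theta2$.

The set $Z\cap\iv1H$ is the union of the windows $W_{j,r'}$ with $r'>r$. Each nonempty one begins after $t_s$, so its index in our list exceeds $s$. By \eqref{eq:few}, at most $M$ of its slots lie outside $L_{s+1}\cup\dots\cup L_m$, and by \eqref{eq:kakeya}, each of these is worth at most $2^{1-r'}/(k+1)$ to $j$. Summing over $r'>r$ and using \eqref{eq:k},
\[
\tau_j(H+1)+\sum_{s'>s}u_j(L_{s'})\ \geq\ u_j(Z)-\frac{M\theta}{k+1}\ \geq\ \theta\cdot\frac{k/2-M}{k+1}\ \geq\ \frac\theta4 .
\]
By Lemma~2(i), the left side is at most $n\Gamma$. This proves \eqref{eq:theta}.

\head{Step 3:} Bound the errors from above.

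\resume We have
\[
n\sum_{s'\geq s}e_j(s')\leq2n\,m_j(L_s)+2n\sum_{s'>s}m_j(L_{s'})+n\sum_{s'\geq s}\phi_j(s').
\]
By \eqref{eq:kakeya}, \eqref{eq:theta}, and \eqref{eq:k}, the first term is at most $2n\theta/(k+1)\leq8n^2\Gamma/(k+1)\leq\Gamma/4$. By \eqref{eq:flat}, the second is at most $\Gamma/2$. For the third, the windows with index at least $s$ lie in $\iv{t_s}H$ and cover each slot at most $n$ times, so their values to $j$ sum to at most $n\theta$. The third term is thus at most
\[
\frac{\theta}{32n}+nm\xi\leq\frac\Gamma8+\frac\Gamma8 .
\]
The three bounds sum to $\Gamma$, which establishes \eqref{eq:ledger}.\done

\head{Proof of Theorem 2:} Let $K\equiv5n^2$, so that each $u_j$ is in $\U_{2K}$. For $H=mK$, let $L_s\equiv\iv{(s-1)K+1}{sK}$. Take all floors equal to a number $\xi>0$, with the rates and errors of Lemma~2(iii).

Fix $j$ and $s$, and write $\tau\equiv\tau_j(sK+1)>0$. By Lemma~2(i), $\Gamma_j(s)\geq\tau/n$ whatever the value of $\xi$. By monotonicity, $m_j(L_{s'})$ is the value of the first slot of $L_{s'}$. Hence \eqref{eq:kakeya} gives
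\[
(2K+1)\,m_j(L_s)\leq K\,m_j(L_s)+\tau\qquad\text{and, if }s<m,\qquad(2K+1)\,m_j(L_{s+1})\leq\tau .
\]
For $s'\geq s+2$, monotonicity gives $m_j(L_{s'})\leq u_j(L_{s'-1})/K$. Therefore
\[
2n\sum_{s'\geq s}m_j(L_{s'})\leq2n\Bigl(\frac{\tau}{K+1}+\frac{\tau}{2K+1}+\frac\tau K\Bigr)<\frac{5n\tau}{K}=\frac\tau n .
\]
These finitely many strict inequalities do not involve $\xi$, so \eqref{eq:ledger} holds for all $j$ and $s$ when $\xi$ is small enough. Proposition~1 completes the proof.\done

\section{Appendix 3}

This appendix contains the proof of Theorem~3. We use the following form of the chairman assignment theorem.

\head{Theorem T \citep{Tijdeman}:} Let $z_i(t)\geq0$ for $i\in N$ and $t\in\iv1\ell$, with $\sum_iz_i(t)=1$ for each $t$. Then there are $x_i(t)\in\{0,1\}$, with $\sum_ix_i(t)=1$ for each $t$, such that $\bigl|\sum_{t\leq t'}(x_i(t)-z_i(t))\bigr|\leq1$ for all $i\in N$ and $t'\in\iv1\ell$.

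\head{Proof of Theorem 3:} The second sentence follows from the first because $k/(k+1)\geq e^{-1/k}$. For the first, let $\ell\equiv48n$ and divide $T$ into consecutive \emph{blocks} of $\ell$ slots. Let $\chi(t)=1$ if $t$ is the first slot of a block, and $\chi(t)=0$ otherwise. For a sequence $E$ on $T$, extended by zero to $t\leq0$, define the delayed average
\[
(AE)(t)\equiv\frac1\ell\sum_{r=\ell}^{2\ell-1}E(t-r),\qquad\text{and let}\qquad w_i\equiv\frac1\ell\sum_{r=\ell}^{2\ell-1}\delta_i^{\,r}.
\]
By Jensen's inequality, $w_i\geq\delta_i^{3\ell/2}\geq e^{-72/104}>\frac12$.

\head{Step 1:} Define \textsc{Squared Feedback}.

\resume We define shares $z_i(t)$, assignments $x_i(t)$, and errors $E_i(t)$ one block at a time. For $t$ in the current block, let
\[
f_i(t)\equiv-\frac{2}{w_i}(AE_i)(t)+\frac1{w_i^2}(A^2E_i)(t),\qquad
z_i(t)\equiv\frac1n+f_i(t)-\bar f(t),
\]
where $\bar f\equiv\frac1n\sum_if_i$. These depend only on errors at slots up to $t-\ell$, which lie in earlier blocks. The shares at each slot sum to one, and Step~2 shows that they are nonnegative. Obtain $x$ on the block from Theorem~T, and set
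\[
E_i(t)\equiv x_i(t)-z_i(t)-\chi(t).
\]
By Theorem~T,
\begin{equation}\label{eq:prefix}
\text{the sum of $E_i$ over any initial segment of a block lies in }[-2,0].
\end{equation}
The allocation is $\pi_i\equiv\{t\in T:x_i(t)=1\}$.

\head{Step 2:} The shares are nonnegative.

\resume Suppose that \eqref{eq:prefix} holds for all earlier blocks. The positive members of any $\ell$ consecutive integers form a final segment of one block followed by an initial segment of a block, where either may be empty. For earlier blocks, the sum of $E_i$ over the former lies in $[-2,2]$, and over the latter in $[-2,0]$. Thus $AE_i$ takes values in $[-4/\ell,2/\ell]$ through the end of the current block. So does $A^2E_i$, whose values are averages of those values. Since $1/w_i\leq2$, it follows that $|f_i(t)|\leq24/\ell=1/(2n)$ for each $i$, and hence $z_i(t)\geq0$.

\head{Step 3:} Conclude.

\resume For a bounded sequence $E$, write $\langle E\rangle_j\equiv\sum_{t\in T}E(t)u_j(t)$. All sequences above are bounded. Because $u_j(t+r)=\delta_j^ru_j(t)$, we have $\langle AE\rangle_j=w_j\langle E\rangle_j$. Now
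\[
x_i=\Bigl(\frac1n-\bar f+\chi\Bigr)+E_i+f_i ,
\]
and the term in parentheses does not depend on $i$. Writing $C_j$ for its value to $j$, we obtain
\[
u_j(\pi_i)=C_j+\Bigl(1-\frac{w_j}{w_i}\Bigr)^2\langle E_i\rangle_j .
\]
Since $u_j$ is positive and decreasing, summation by parts and \eqref{eq:prefix} show that each block contributes a nonpositive amount to $\langle E_i\rangle_j$. Therefore $u_j(\pi_i)\leq C_j=u_j(\pi_j)$ for all $i,j\in N$.\done

\section{Appendix 4}

This appendix contains the proof of Theorem~4.

\head{Proof of Theorem 4:} Choose an integer $q\geq k+2$, and let agents $1,\dots,n-1$ be geometric with discount factor $\delta\equiv1-1/q$. Choose an integer $B>\max\{k,4n\}$ with $\delta^B\leq1/q$. Divide $T$ into consecutive intervals $I_1,I_2,\dots$ with $|I_r|=B\cdot r!$, let $b_r\equiv\max I_r$, and define
\[
u_n(t)\equiv\frac{2^{-r}}{|I_r|}\qquad\text{for }t\in I_r .
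\]
This is a monotonic probability measure. For $t\in I_r$, we have $\tau_n(t+1)\geq2^{-r}\geq B\,u_n(t)$. Thus every utility function is in $\U_k\cap\UM$.

Suppose that $\pi$ is envy-free and efficient. No envy gives $u_i(\pi_i)\geq1/n$, so every $\pi_i$ is nonempty.

First, we claim that $\pi_n\cap I_r$ is a final segment of $I_r$ for each $r$. Otherwise there are $y<t$ in $I_r$ with $y\in\pi_n$ and $t\in\pi_i$ for some $i<n$. Exchanging these slots helps $i$ and leaves $n$ indifferent, contradicting efficiency.

Second, we claim that if $\pi_n$ contains a slot $y\in I_r$, then
\begin{equation}\label{eq:sparse}
|I_{r+2}\setminus\pi_n|<4n(r+2)(r+1).
\end{equation}
Indeed, for each $i<n$,
\[
u_i(I_{r+2})\leq\delta^{b_{r+1}}\leq\delta^{b_r}\delta^B\leq(1-\delta)\delta^{b_r}<u_i(y),
\]
so $i$ would strictly gain by trading $\pi_i\cap I_{r+2}$ for $y$. By efficiency, this trade must hurt agent $n$. That is, $u_n(\pi_i\cap I_{r+2})<u_n(y)$, or equivalently $|\pi_i\cap I_{r+2}|<4|I_{r+2}|/|I_r|$. Summing over $i$ gives \eqref{eq:sparse}.

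Since $B>4n$, the right side of \eqref{eq:sparse} is less than $|I_{r+2}|$, so $\pi_n$ also meets $I_{r+2}$ and the second claim can be iterated. Set $a_r\equiv b_{r-1}+4nr^2$. By the two claims, there are infinitely many $r$ such that $\iv{a_r+1}{b_r}\subseteq\pi_n$. Moreover, $b_r/a_r\to\infty$, because $b_r\geq B\cdot r!$ and $b_{r-1}\leq2B\cdot(r-1)!$.

Finally, let $\sigma_t$ equal $1$ on $\pi_1$, $-1$ on $\pi_2$, and $0$ elsewhere. Agents $1$ and $2$ are identical and do not envy each other, so $\sum_t\sigma_t\delta^t=0$. Take a large $r$ as in the previous paragraph, and let $P(z)\equiv\sum_{t\leq a_r}\sigma_tz^t$. As $\pi_1$ is nonempty, $P$ is a nonzero integer polynomial with leading coefficient $\pm1$. Its rational roots are therefore integers, so $q^{a_r}P(\delta)$ is a nonzero integer. Since $\sigma$ vanishes on $\iv{a_r+1}{b_r}$,
\[
q^{-a_r}\leq|P(\delta)|=\Bigl|\sum_{t>b_r}\sigma_t\delta^t\Bigr|\leq q\,\delta^{b_r}.
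\]
This fails for large $r$ because $b_r/a_r\to\infty$, which is the desired contradiction.\done

\end{document}
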